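\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\Id}{{\bf 1}}

\begin{document}
\title[The best constant in discrete restriction]{The best constant in discrete Fourier restriction associated with Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula, with a power saving error term, for the best constant in discrete Fourier restriction to the paraboloid, for all $p>\frac{2(d+2)}d$. The main term is a Euclidean restriction constant times an Euler product. We show that this product equals $2\zeta(s-1)/\zeta(s)$, where $s=d(p-2)/2$, for every such $p$ when $d\le2$, and for every real $p\ge\min\{4,\,2+\frac{4\log_2d}{d}\}$ when $d\ge3$. The key step is a sharp Strichartz inequality modulo powers of an arbitrary prime.
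\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the exact size of the discrete restriction constant of the paraboloid. Write $e(x)=e^{2\pi ix}$ and $\gamma(\xi)=(\xi,|\xi|^2)$. Throughout, $w$ is one of the two weights
$$
w=\Id_{[-1,1]^d}\qquad\text{or}\qquad w(\xi)=e^{-\sigma|\xi|^2}\quad(\sigma>0).
$$
For $N\in\mathbb N$ and $2<p<\infty$, let $A_{p,d,N}$ be the least constant such that
\begin{equation}\label{res}
\sum_{n\in\Z^d}w(n/N)\,\big|\widehat f(n,|n|^2)\big|^2\le A_{p,d,N}\|f\|_{L^{p'}(\T^{d+1})}^2 .
\end{equation}
By duality, $A_{p,d,N}^{1/2}$ is the best constant in the corresponding $L^p$ Strichartz estimate for the Schr\"odinger equation on $\T^d$. We put
$$
s=\frac{d(p-2)}2,
$$
so that $p>\frac{2(d+2)}d$ if and only if $s>2$.

The problem goes back to Bourgain \cite{B}. Using the Gaussian weight, Hu and Li \cite[Theorem 1.1]{HL} gave a direct proof of
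\begin{equation}\label{KV}
A_{p,d,N}\le CN^{d-\frac{2(d+2)}p}
\end{equation}
for $p>\frac{4(d+2)}d$. Bourgain and Demeter \cite{BD} obtained this bound for all $p\ge\frac{2(d+2)}d$ up to a factor $N^\e$. Killip and Vi\c san \cite[Theorem 1.1]{KV} then proved (\ref{KV}) itself for the cube, for all $d\ge1$ and $p>\frac{2(d+2)}d$. The Gaussian case follows by summing over translates of the cube, using Galilean invariance. At the critical exponent, $A_{p,d,N}^{p/2}$ is now known to be comparable to $\log N$. This is due to Herr and Kwak \cite{HK} for $d=2$, to Deng, Fan, Guo, Guo and Luo \cite{DFGGL} and Li and Yung \cite{LY} for $d=1$, and to Wei \cite{W}, building on a subcritical estimate of Yang, for $d\ge3$.

These results settle the order of magnitude of $A_{p,d,N}$. Our aim is to replace (\ref{KV}) by an asymptotic formula. Let $\fJ_{p,d}$ be the least constant in the Euclidean inequality
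$$
\int_{\R^{d+1}}\Big|\int_{\R^d}g(\xi)e(z\cdot\gamma(\xi))w(\xi)\,d\xi\Big|^pdz\le\fJ_{p,d}\Big(\int_{\R^d}|g|^2w\,d\xi\Big)^{p/2}.
$$

\begin{theorem}\label{thm1}
Let $p>\frac{2(d+2)}d$ and $p\ge\min\{4,\,2+\frac{4\log_2d}d\}$. Then there is $\delta>0$ such that
$$
A_{p,d,N}=\Big(\frac{2\zeta(s-1)}{\zeta(s)}\,\fJ_{p,d}\Big)^{2/p}N^{d-\frac{2(d+2)}p}\big(1+O(N^{-\delta})\big).
$$
\end{theorem}

For $d=1,2$ this covers the whole supercritical range. In every dimension it covers the range of \cite[Theorem 1.1]{HL}. The number $2\zeta(s-1)/\zeta(s)$ is the singular series for the $p$-th moment of the quadratic Weyl sum with constant coefficients. So no arithmetic choice of coefficients can increase the leading constant.

Theorem \ref{thm1} combines two results. For $M\in\mathbb N$, let $\fS(M)$ be the least constant such that, for all functions $\varphi$ on $(\Z/M\Z)^d$,
$$
\sum_{y\in(M^{-1}\Z/\Z)^{d+1}}\Big|\frac1{M^d}\sum_{n}\varphi(n)e(y\cdot\gamma(n))\Big|^p\le\fS(M)\Big(\frac1{M^d}\sum_n|\varphi(n)|^2\Big)^{p/2}.
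$$
For a prime $\ell$, set $\fS_\ell=\sup_k\fS(\ell^k)$.

\begin{theorem}\label{thm2}
For every $d\ge1$ and $p>\frac{2(d+2)}d$, the product $\fS=\prod_\ell\fS_\ell$ converges, and there is $\delta>0$ such that
$$
A_{p,d,N}=(\fS\,\fJ_{p,d})^{2/p}N^{d-\frac{2(d+2)}p}\big(1+O(N^{-\delta})\big).
$$
\end{theorem}

The main work is to evaluate $\fS_\ell$. The next theorem says that constant functions are extremal.

\begin{theorem}\label{thm3}
Let $\ell$ be any prime. Suppose that either
\begin{itemize}
\item[(a)] $p\ge4$ and $s\ge2$, or
\item[(b)] $p\le4$, $s>2$ and $\dfrac{\ell-1}{\ell^{s/2}-\ell}\le\dfrac{p-2}4$.
\end{itemize}
Then
$$
\fS_\ell=\gcd(2,\ell)\,\frac{1-\ell^{-s}}{1-\ell^{1-s}}.
$$
\end{theorem}

Part (a) includes the critical cases $(d,p)=(1,6)$ and $(2,4)$. There it is the $\ell$-adic counterpart of the theorem of Foschi \cite{F} and Hundertmark and Zharnitsky \cite{HZ} that Gaussians maximize the Strichartz inequality. For these two pairs, Gonz\'alez-Riquelme and Oliveira e Silva \cite{GO} found the sharp constant over finite fields, that is, $\fS(\ell)$, for $\ell>3$ and $\ell>2$ respectively. Those proofs use that $p$ is even. Ours treats all prime powers and real exponents. For restriction theory modulo $M$ in general, see Hickman and Wright \cite{HW}.

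We also obtain the exact rate at which the constant in (\ref{KV}) blows up at the critical exponent.

\begin{corollary}\label{cor}
As $p$ decreases to $\frac{2(d+2)}d$, the quantity $(s-2)\lim_{N\to\infty}N^{2-s}A_{p,d,N}^{p/2}$ tends to $4\sqrt3/\pi$ if $d=1$, and to $6/\pi$ if $d=2$.
\end{corollary}

\begin{remark}
We expect Theorem \ref{thm1} to hold for all $p>\frac{2(d+2)}d$, but we have not proved this for $d\ge3$. In the remaining range, Theorem \ref{thm2} still applies and Theorem \ref{thm3}(b) evaluates all but finitely many Euler factors. We do not evaluate $\fJ_{p,d}$, and we prove no asymptotic formula for $A_{p,d,N}$ at the critical exponent itself.
\end{remark}

Theorem \ref{thm2} is proved in Sections \ref{loc} and \ref{asy}. It rests on a quantitative form of the concentration-compactness argument of Lions \cite{L}. Theorem \ref{thm3} is proved in Sections \ref{large} and \ref{small}. Part (a) is an induction over residue classes modulo $\ell$. Such inductions are used for upper bounds in \cite{GLY,DFGGL}; the new point is a recursion, Proposition \ref{rec}, in which constant functions give equality.

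\section{Localization Estimates}\label{loc}

We show here that a restriction inequality is almost attained on a ball of moderate size.

Let $G$ be a $\sigma$-compact locally compact abelian group, and let $\nu$ be a finite positive measure on its dual. Define
$$
\mathcal Eg(z)=\int g(\chi)\chi(z)\,d\nu(\chi),\qquad\Theta=\mathcal E1,\qquad B(f_1,f_2)=\langle\mathcal E^*f_1,\mathcal E^*f_2\rangle=\langle\Theta*f_1,f_2\rangle.
$$
A \emph{height} is a Borel function $h:G\to[1,\infty)$ with $h(-z)=h(z)$ and $h(z+z')\le h(z)h(z')$. Put
$$
A=\|\mathcal E\|_{2\to p}^2=\sup_{\|f\|_{p'}\le1}B(f,f).
$$
Let $A(H)$ be the same supremum over functions supported in $\{h\le H\}$.

\begin{proposition}\label{prop1}
Let $2<r<p$ and $\eta>0$. Suppose that
$$
\|\mathcal E\|_{2\to r}\le C_0,\qquad|\Theta|\le C_0h^{-\eta},\qquad A\ge1/C_0.
$$
Then $A-CH^{-\delta}\le A(H)\le A$ for all $H\ge1$, where $C,\delta>0$ depend only on $p,r,\eta,C_0$.
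\end{proposition}

\begin{proof}
All constants below depend only on $p,r,\eta,C_0$. The total mass of $\nu$ is $\Theta(0)\le C_0$. Hence $A$, $\|\Theta\|_r$ and $\|\Theta\|_p$ are bounded. Put $\eta_1=\eta(1-r/p)$.

Suppose $h(z-z')\ge R$ for all $z\in V$ and $z'\in V'$. Then $\Id_V\mathcal E\mathcal E^*\Id_{V'}$ has norm at most $C_0^2$ from $L^{r'}$ to $L^r$, and at most $C_0R^{-\eta}$ from $L^1$ to $L^\infty$. By the Riesz--Thorin theorem,
\begin{equation}\label{off}
|B(f_1,f_2)|\le CR^{-\eta_1}\|f_1\|_{p'}\|f_2\|_{p'}
\end{equation}
for $f_1,f_2$ supported in $V',V$.

Take $f$ with $\|f\|_{p'}=1$ and $B(f,f)\ge A-\e$, where $0<\e\le A/2$. The function $u=\mathcal E\mathcal E^*f$ has $\|u\|_p\ge A/2$ and $\|u\|_r\le C$. So, after translating $f$, we may assume $|u(0)|\ge c$. Set
$$
m(H)=\int_{h>H}|f|^{p'}.
$$
Since $u(0)=\int\Theta(-z)f(z)\,dz$ and $\|\Theta\Id_{h>H}\|_p\le CH^{-\eta_1}$, there are constants $H_0$ and $c_1>0$ with $m(H_0)\le1-c_1$.

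Let $H\ge H_0$ and $R\ge1$. Write $m=m(HR)$ and $a=m(H)-m(HR)$. Split $f$ into its parts on $\{h\le H\}$, $\{H<h\le HR\}$ and $\{h>HR\}$. Estimate (\ref{off}) applies to the first and third parts, so
$$
A-\e\le A(1-m)^{2/p'}+Am^{2/p'}+CR^{-\eta_1}+2A(am)^{1/p'}.
$$
As $2/p'>1$ and $m\le1-c_1$, we have $1-(1-m)^{2/p'}-m^{2/p'}\ge m-m^{2/p'}\ge cm$. Young's inequality, applied to the last term, now gives
\begin{equation}\label{iter}
m(HR)\le C_1\Big(\e+R^{-\eta_1}+\big(m(H)-m(HR)\big)^{p-1}\Big).
\end{equation}

Let $q=p/2$, so that $1<q<p-1$. Fix $\tau\in(0,1)$ with $3C_1\tau^{p-1}\le\tau^q$, and put $\tau_j=\tau^{q^j}$. Given $J\ge0$, we choose $\e\le\tau_J^{p-1}$.

Fix $R_0$ with $R_0^{-\eta_1}\le\tau^{p-1}$, and let $k=\lceil1/\tau\rceil$. One of the sets $\{H_0R_0^i<h\le H_0R_0^{i+1}\}$, $0\le i<k$, carries at most $\tau$ of the integral of $|f|^{p'}$. By (\ref{iter}), $m(H_0R_0^k)\le\tau$.

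Now fix $H_*\ge H_0R_0^k$ with $H_*^{-(q-1)\eta_1}\le\tau^{p-1}$, and put $L_j=H_*^{q^j}$. Then $m(L_0)\le\tau_0$. If $m(L_j)\le\tau_j$ and $j<J$, then (\ref{iter}) with $H=L_j$ and $R=L_j^{q-1}$ gives
$$
m(L_{j+1})\le3C_1\tau_j^{p-1}\le\tau_{j+1}.
$$
Thus $m(L_J)\le\tau_J$. Testing with $f\Id_{h\le L_J}$, we find
$$
A(L_J)\ge A-\e-2A\tau_J^{1/p'}.
$$
Here $\tau_J$ is a fixed negative power of $L_J$. Every $H\ge H_*$ satisfies $L_J\le H<L_J^q$ for some $J$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{asy}

We apply Proposition \ref{prop1} on the groups
$$
G_N=(\R/N\Z)^d\times(\R/N^2\Z),\qquad G=\R^{d+1}\times(\mathbb Q/\Z)^{d+1}.
$$
The real factors carry Lebesgue measure, and $\mathbb Q/\Z$ carries counting measure. The kernels are
$$
\Theta_N(z)=\frac1{N^d}\sum_{n\in\Z^d}w(n/N)e(z\cdot\gamma(n/N))
$$
and
$$
\Theta(z,y)=\E\,e(y\cdot\gamma(n))\int_{\R^d}w(\xi)e(z\cdot\gamma(\xi))\,d\xi,
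$$
where $\E$ denotes the mean of a periodic function of $n\in\Z^d$. Both have the form considered in Section \ref{loc}. For $G$, the frequency space is $\R^d\times\widehat\Z^d$ with the measure $w\,d\xi\,dn$. We write $A_N,A_N(H)$ and $A_\infty,A_\infty(H)$ for the associated constants. Rescaling gives
\begin{equation}\label{scale}
A_N=N^{-d+\frac{2(d+2)}p}A_{p,d,N}.
\end{equation}

\begin{lemma}\label{tensor}
We have $A_\infty^{p/2}=\fJ_{p,d}\prod_\ell\fS_\ell$.
\end{lemma}

\begin{proof}
For operators from $L^2$ to $L^p$ with $p\ge2$, the norm of a tensor product is the product of the norms (see \cite{Be}). Indeed, Minkowski's inequality gives
$$
\|\mathcal E_1\mathcal E_2g\|_{L^p}\le\|\mathcal E_1\|\,\|\mathcal E_2g\|_{L^p_{z_2}L^2_{\xi_1}}\le\|\mathcal E_1\|\,\|\mathcal E_2g\|_{L^2_{\xi_1}L^p_{z_2}}\le\|\mathcal E_1\|\|\mathcal E_2\|\|g\|_2,
$$
and product functions give the reverse inequality. The finite subgroups $(M^{-1}\Z/\Z)^{d+1}$ exhaust $(\mathbb Q/\Z)^{d+1}$, so $A_\infty^{p/2}=\fJ_{p,d}\sup_M\fS(M)$. By the Chinese remainder theorem and the same tensor property, $\fS(M)$ is multiplicative. As $\fS(M)\ge1$, the supremum equals $\prod_\ell\fS_\ell$.
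\end{proof}

On $G$ we use the height $h(z,y)=(1+|z|)\operatorname{ord}(y)$, where $\operatorname{ord}(y)$ is the order of $y$. The set $\{h\le H\}$ has measure $O(H^{d+2})$. Define a surjective homomorphism $\pi:G\to G_N$ by
$$
\pi(z,y)=z+(Ny_1,\dots,Ny_d,N^2y_{d+1}).
$$
Let $h_N$ be the minimum of $h$ on the fibres of $\pi$. It is a height on $G_N$, and $h_N\le CN^2$.

Every nonzero element of $\ker\pi$ has $h>N$, because a nonzero coordinate of $y$ is at distance at least $1/\operatorname{ord}(y)$ from $\Z$. Hence, for $H\le\sqrt N$, the map $\pi$ is a measure-preserving bijection from $\{h\le H\}$ onto $\{h_N\le H\}$.

We need Weyl's inequality in the following standard form; see \cite[Proposition 4.3]{GT}. Here $\|\cdot\|$ is the distance to $\Z$.

\begin{lemma}\label{weyl}
There is an absolute constant $C$ with the following property. If $L\ge1$, $0<\lambda<1/2$ and $|\sum_{|n|\le L}e(xn+tn^2)|\ge\lambda L$, then some positive integer $b\le C\lambda^{-C}$ satisfies
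$$
\|bx\|\le C\lambda^{-C}L^{-1},\qquad\|bt\|\le C\lambda^{-C}L^{-2}.
$$
\end{lemma}

\begin{lemma}\label{kernel}
There are $C,\eta>0$, independent of $N$, such that
$$
|\Theta_N\circ\pi-\Theta|\le Ch/N,\qquad|\Theta_N|\le Ch_N^{-\eta},\qquad|\Theta|\le Ch^{-\eta}.
$$
\end{lemma}

\begin{proof}
Both weights have the form $w(\xi)=\prod_i\int\Id_{|\xi_i|\le\rho}\,d\mu(\rho)$, where $\mu$ is a probability measure on $(0,\infty)$ with finite second moment. So $\Theta_N(x,t)$ is the product of the $d$ bounded factors
\begin{equation}\label{factor}
\frac1N\int\sum_{|n|\le\rho N}e\Big(\frac{x_in}N+\frac{tn^2}{N^2}\Big)\,d\mu(\rho).
\end{equation}

To evaluate this at $\pi(z,y)$, split the sum into residue classes modulo $\operatorname{ord}(y)$ and replace each Riemann sum by its integral. The error for one class is at most a constant times the total variation of $\Id_{|\xi|\le\rho}e(z_i\xi+z_{d+1}\xi^2)$. That variation is $O((1+\rho)^2(1+|z|))$. This proves the first bound.

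Next suppose $|\Theta_N(x,t)|\ge\lambda$, with $\lambda$ small. Each factor (\ref{factor}) has modulus at least $c\lambda$. The range $\rho>C/\lambda$ contributes at most half of this if $C$ is large. So for some $\rho\le C/\lambda$ the inner sum has modulus at least $c\lambda N/2$.

If $\rho N<1$, then $N\le C/\lambda$, and so $h_N\le C\lambda^{-2}$. Otherwise $L=\rho N$ lies between $c'\lambda N$ and $CN/\lambda$, and Lemma \ref{weyl} applies with $c''\lambda^2$ in place of $\lambda$. Multiplying the $d$ denominators it provides, we get $h_N(x,t)\le C\lambda^{-C}$. This is the second bound.

For fixed $g\in G$ we have $h_N(\pi g)=h(g)$ when $N$ is large. So the third bound follows from the first two by letting $N\to\infty$.
\end{proof}

We can now prove Theorem \ref{thm2}. Let $H\le\sqrt N$, and identify $\{h\le H\}$ with $\{h_N\le H\}$. A function $f$ on this set with $\|f\|_{p'}\le1$ has $\|f\|_1^2\le CH^{d+2}$. Differences of points of the set have height at most $H^2$. By Lemma \ref{kernel},
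\begin{equation}\label{compare}
|A_N(H)-A_\infty(H)|\le CH^{d+4}/N .
\end{equation}
This holds equally with any exponent $r>2$ in place of $p$.

Fix $r$ with $\frac{2(d+2)}d<r<p$. By (\ref{KV}) and (\ref{scale}), the extension operators on $G_N$ are bounded from $L^2$ to $L^r$, uniformly in $N$. Letting $N\to\infty$ and then $H\to\infty$ in (\ref{compare}) gives the same bound on $G$. In particular $A_\infty<\infty$, and the Euler product converges.

Also $A_\infty>0$, so (\ref{compare}) with a fixed $H$ shows that $A_N\ge c$ for large $N$. Thus Proposition \ref{prop1} applies to $G$ and, uniformly for large $N$, to $G_N$. We obtain
$$
|A_N-A_\infty|\le CH^{-\delta}+CH^{d+4}/N.
$$
Take $H=N^{1/(d+5)}$. Theorem \ref{thm2} follows from (\ref{scale}) and Lemma \ref{tensor}.

\section{Large $p$ Cases}\label{large}

In this section we prove Theorem \ref{thm3}(a). Fix a prime $\ell$, and put $q=p/2$ and $D=\ell^d$. Then $D^{q-1}=\ell^s$.

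Let $\Gamma=\Z[1/\ell]/\Z$ and $\Gamma_k=\ell^{-k}\Z/\Z$. For $t\in\Gamma$, let $|t|$ denote the order of $t$. Let $\mathcal H$ be the space of functions on $\Z^d$ whose period is a power of $\ell$, with $\|\varphi\|^2=\E|\varphi|^2$. It is spanned by the orthonormal characters $e(x\cdot n)$, $x\in\Gamma^d$.

To treat $\ell=2$ together with the odd primes, we work with
$$
Q(n)=\sum_{i=1}^d\frac{n_i(n_i-1)}2,\qquad Q(n+k)=Q(n)+Q(k)+n\cdot k.
$$
Define
$$
E\varphi(x,t)=\E\,\varphi(n)e(x\cdot n+tQ(n)),\qquad F(\varphi)=\sum_{(x,t)\in\Gamma^d\times\Gamma}|E\varphi(x,t)|^p.
$$
We have $|n|^2=2Q(n)+\sum_in_i$. The map $t\mapsto2t$ sends $\Gamma$ onto itself, with kernel of order $\gcd(2,\ell)$. Therefore
\begin{equation}\label{Sl}
\fS_\ell=\gcd(2,\ell)\sup_{\|\varphi\|=1}F(\varphi).
\end{equation}

Expanding the square gives $|E1(x,t)|^2=\E_k\,e(x\cdot k+tQ(k))\Id_{k\in|t|\Z^d}$. On the subgroup $|t|\Z^d$ the phase is a character, so
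\begin{equation}\label{gauss}
|E1(x,t)|\in\{0,|t|^{-d/2}\}.
\end{equation}
By Parseval's identity, $\sum_x|E1(x,t)|^p=|t|^{-s}$. Writing
$$
Z(s)=\sum_{t\in\Gamma\setminus\{0\}}|t|^{-s}=\frac{\ell-1}{\ell^s-\ell},
$$
we find
$$
F(1)=\Lambda_0:=1+Z(s)=\frac{1-\ell^{-s}}{1-\ell^{1-s}}.
$$
Thus Theorem \ref{thm3} amounts to the inequality $F(\varphi)\le\Lambda_0\|\varphi\|^p$.

For the rest of this section, assume $p\ge4$ and $s\ge2$. Then either $q\ge2$ and $D\ge4$, or $q\ge3$ and $D\ge2$. We begin with three finite-dimensional lemmas.

\begin{lemma}\label{lines}
Let $P\ge0$ be a function of $(x,c)\in\F_\ell^d\times\F_\ell^d$. Let $P_j$, $j\in\F_\ell$, be its pushforward under $(x,c)\mapsto x+jc$, and let $P_\infty$ be its pushforward under $(x,c)\mapsto c$. Then
$$
\sum_{j\in\F_\ell\cup\{\infty\}}\|P_j\|_q^q\le\ell\|P\|_q^q+\|P\|_1^q.
$$
\end{lemma}

\begin{proof}
Let $P(z)+r_j(z)$ be the mass of the fibre of the $j$-th map through $z$. Two distinct points lie in a common fibre for at most one $j$. Hence $P(z)+\sum_jr_j(z)\le\|P\|_1$. Since $y\mapsto y^{q-1}$ is convex,
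$$
\sum_j\big(P(z)+r_j(z)\big)^{q-1}\le\ell P(z)^{q-1}+\Big(P(z)+\sum_jr_j(z)\Big)^{q-1}\le\ell P(z)^{q-1}+\|P\|_1^{q-1}.
$$
Multiply by $P(z)$ and sum over $z$.
\end{proof}

The next lemma is of the type studied by Harremo\"es and Tops\o e \cite{HT}.

\begin{lemma}\label{simplex}
Let $b=(1-D^{1-q})/(1-D^{-1})$. Every probability vector $P$ on $D$ points satisfies
$$
\|P\|_q^q\le D^{1-q}+b\big(\|P\|_2^2-D^{-1}\big).
$$
\end{lemma}

\begin{proof}
We may assume $q>2$. The function $\psi(y)=y^q-by^2$ is strictly concave up to some $y_0>0$, and strictly convex after it. Consider a maximizer of $\sum_i\psi(P_i)$. Moving apart two coordinates larger than $y_0$ would increase the sum. So would averaging two unequal coordinates in $[0,y_0]$. Hence, up to order,
$$
P=\frac1D\big(1+(D-1)r,\,1-r,\dots,1-r\big),\qquad0\le r\le1.
$$
For such $P$, the claim is $J(r)\le0$, where
$$
J(r)=(1+(D-1)r)^q+(D-1)(1-r)^q-D-(D^q-D)r^2.
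$$

We have $J(0)=J'(0)=J(1)=0$, and
$$
D^{1-q}J'(1)=(q-2)(D-1)-2(1-D^{2-q})\ge0.
$$
For $D\ge4$ this follows from $1-D^{2-q}\le(q-2)\log D$ and $2\log D\le D-1$. For $q\ge3$ it follows from $1-D^{2-q}\le(q-2)(1-1/D)$.

The sign of $J'''$ is that of $(D-1)^2(1+(D-1)r)^{q-3}-(1-r)^{q-3}$. This is nonnegative if $q\ge3$. If $q<3$, it changes sign once, from positive to negative. So there are $0\le r_1\le r_2\le1$ such that $J'$ is nonincreasing on $[0,r_1]$, nondecreasing on $[r_1,r_2]$, and nonincreasing on $[r_2,1]$. Since $J'(0)=0\le J'(1)$, the function $J'$ is first nonpositive and then nonnegative. Hence $J\le\max\{J(0),J(1)\}=0$.
\end{proof}

Let $\mathcal A$ be a commuting family of unitary operators whose joint eigenspaces span the space. For a fixed vector $\varphi$, we write
$$
m(\mathcal A)=\sum_\Pi\|\Pi\varphi\|^p,
$$
where $\Pi$ runs over the projections onto the joint eigenspaces. Multiplying the operators by unimodular scalars does not change $m(\mathcal A)$. For $d$-tuples $X,Y$ of operators, $Y^jX$ denotes the tuple $(Y_i^jX_i)_i$.

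\begin{lemma}\label{mub}
Let $X_1,\dots,X_d,Y_1,\dots,Y_d$ be unitary operators on a $D$-dimensional Hilbert space, with scalar $\ell$-th powers. Suppose $X_iY_i=e(1/\ell)Y_iX_i$, and that all other pairs commute. Then
$$
m(Y)+\sum_{j=0}^{\ell-1}m(Y^jX)\le(1+\ell^{1-s})\|\varphi\|^p.
$$
\end{lemma}

\begin{proof}
Let $\|\varphi\|=1$. For $(k,k')\in\{0,\dots,\ell-1\}^{2d}$, put $W_{k,k'}=\prod_iX_i^{k_i}Y_i^{k_i'}$. If $(k,k')\ne0$, conjugation by a suitable $X_i$ or $Y_i$ multiplies $W_{k,k'}$ by a scalar other than $1$. So $W_{k,k'}$ has trace zero. It follows that the operators $D^{-1/2}W_{k,k'}$ are orthonormal in the Hilbert--Schmidt sense. By Bessel's inequality,
$$
\sum_{k,k'}|\langle W_{k,k'}\varphi,\varphi\rangle|^2\le D.
$$

Let $V$ be one of the $\ell+1$ commuting families in the statement, normalized so that $V_i^\ell=1$. Its joint eigenspaces are indexed by $\F_\ell^d$. The numbers $\|\Pi\varphi\|^2$ form a probability vector $P_V$, and Parseval's identity gives
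$$
\|P_V\|_2^2=\frac1D\sum_{k\in\F_\ell^d}\Big|\Big\langle\prod_iV_i^{k_i}\varphi,\varphi\Big\rangle\Big|^2.
$$
Up to scalars, the operators here are $W_{k,jk}$ or $W_{0,k}$, with indices read modulo $\ell$. For $k\ne0$ they are all distinct. Hence
$$
\sum_V\big(\|P_V\|_2^2-D^{-1}\big)\le1-D^{-1}.
$$
This is the known inequality for mutually unbiased bases; see \cite{WYM}. By Lemma \ref{simplex},
$$
\sum_V\|P_V\|_q^q\le(\ell+1)D^{1-q}+1-D^{1-q}=1+\ell^{1-s}.\qedhere
$$
\end{proof}

We come to the recursion. For $c\in\{0,\dots,\ell-1\}^d$, put $\varphi_c(n)=\ell^{-d/2}\varphi(c+\ell n)$. Then $\sum_c\|\varphi_c\|^2=\|\varphi\|^2$.

\begin{proposition}\label{rec}
For every $\varphi\in\mathcal H$,
$$
F(\varphi)\le\ell^{2-s}\sum_cF(\varphi_c)+(1+\ell^{1-s})\Big(\|\varphi\|^p-\sum_c\|\varphi_c\|^p\Big).
$$
\end{proposition}

\begin{proof}
On $\mathcal H$, let $U_t$ be multiplication by $e(tQ(n))$, and let $Y_i$ be multiplication by $e(n_i/\ell)$. Let $T_i$ be the shift $n_i\mapsto n_i+1$. For $a\ge0$ and $t\in\Gamma$, let $X^{a,t}$ be the commuting family
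$$
X_i^{a,t}=U_t^{-1}T_i^{\ell^a}U_t,\qquad1\le i\le d.
$$
Each of its joint eigenspaces is spanned by the functions $U_t^{-1}e(-x\cdot n)$, with $x$ in one coset of $\Gamma_a^d$. Thus
$$
\alpha_a(t):=m(X^{a,t})=\sum_{C\in\Gamma^d/\Gamma_a^d}\Big(\sum_{x\in C}|E\varphi(x,t)|^2\Big)^q.
$$
In particular $F(\varphi)=\sum_t\alpha_0(t)$.

We have $X_i^{a,t}Y_i=e(\ell^{a-1})Y_iX_i^{a,t}$, and all other pairs commute. So for $a\ge1$ we may define $\beta_a(t)=m(X^{a,t},Y)$. This is the sum over $c$ of the quantity $\alpha_a(t)$ formed from $\varphi\Id_{c+\ell\Z^d}$.

Two identities will be used. First, $X_i^{a+1,t}=(X_i^{a,t})^\ell$. Second, by the formula for $Q(n+k)$, the operator $X_i^{a,t+j\ell^{-a-1}}$ is a scalar multiple of $Y_i^jX_i^{a,t}$.

Restrict to one joint eigenspace of $X^{a+1,t}$. It is invariant under $X^{a,t}$ and $Y$. If $a\ge1$, these operators commute. Up to fixed scalars, their joint eigenvalues are $(e(x_i/\ell),e(c_i/\ell))_i$ with $(x,c)\in\F_\ell^{2d}$. The family $Y^jX^{a,t}$ records $x+jc$, and $Y$ records $c$. Apply Lemma \ref{lines} and sum over the eigenspaces:
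\begin{equation}\label{classical}
\sum_{j=0}^{\ell-1}\alpha_a(t+j\ell^{-a-1})+\beta_{a+1}(t)\le\ell\beta_a(t)+\alpha_{a+1}(t)\qquad(a\ge1).
\end{equation}
If $a=0$, each eigenspace has dimension $D$, and Lemma \ref{mub} gives
\begin{equation}\label{quantum}
\sum_{j=0}^{\ell-1}\alpha_0(t+j\ell^{-1})+\beta_1(t)\le(1+\ell^{1-s})\alpha_1(t).
\end{equation}

Choose $K\ge2$ so that $\varphi$ has period $\ell^K$. Let $\bar\alpha_a,\bar\beta_a$ be the sums of $\alpha_a(t),\beta_a(t)$ over $t\in\Gamma_K$. Summing (\ref{classical}), we get
$$
\ell(\bar\alpha_a-\bar\beta_a)\le\bar\alpha_{a+1}-\bar\beta_{a+1}\qquad(1\le a\le K-1).
$$
For $t\in\Gamma_K$, the operator $X_i^{K,t}$ is a scalar multiple of $T_i^{\ell^K}$. The latter fixes $\varphi$ and each $\varphi\Id_{c+\ell\Z^d}$. Hence
$$
\alpha_K(t)-\beta_K(t)=\Delta:=\|\varphi\|^p-\sum_c\|\varphi_c\|^p.
$$
It follows that $\bar\alpha_1-\bar\beta_1\le\ell^{1-K}\cdot\ell^K\Delta=\ell\Delta$. Summing (\ref{quantum}) over $\Gamma_K$ now yields
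\begin{equation}\label{almost}
\ell\bar\alpha_0\le(1+\ell^{1-s})\bar\alpha_1-\bar\beta_1\le\ell^{1-s}\bar\beta_1+(1+\ell^{1-s})\ell\Delta.
\end{equation}

It remains to bound $\bar\beta_1$. We have $Q(c+\ell n)=Q(c)+\ell^2Q(n)+k_c\cdot n$, where $k_c=\ell c+\binom\ell2(1,\dots,1)\in\Z^d$. Therefore
$$
|E(\varphi\Id_{c+\ell\Z^d})(x,t)|=\ell^{-d/2}|E\varphi_c(\ell x+tk_c,\ell^2t)|.
$$
The map $x\mapsto\ell x$ identifies $\Gamma^d/\Gamma_1^d$ with $\Gamma^d$, and each coset has $\ell^d$ points. So
$$
\beta_1(t)=\sum_c\sum_{x\in\Gamma^d}|E\varphi_c(x,\ell^2t)|^p.
$$
As $t\mapsto\ell^2t$ is $\ell^2$-to-one, $\bar\beta_1\le\ell^2\sum_cF(\varphi_c)$. Insert this in (\ref{almost}) and let $K\to\infty$.
\end{proof}

We now prove Theorem \ref{thm3}(a), by induction on the period of $\varphi$. For constant $\varphi$ there is equality. Let $\|\varphi\|=1$, and put $v=\sum_c\|\varphi_c\|^p$. H\"older's inequality gives $v\ge D^{1-q}=\ell^{-s}$. The $\varphi_c$ have smaller period, so Proposition \ref{rec} gives
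$$
F(\varphi)\le\ell^{2-s}\Lambda_0v+(1+\ell^{1-s})(1-v).
$$
Since $s\ge2$, we have $\Lambda_0\le1+1/\ell$, and hence $\ell^{2-s}\Lambda_0\le1+\ell^{1-s}$. The right side above is therefore largest at $v=\ell^{-s}$. Its value there is
$$
\ell^{2-2s}\Lambda_0+(1-\ell^{2-2s})\Lambda_0=\Lambda_0.
$$
By (\ref{Sl}), this proves Theorem \ref{thm3}(a).

\section{Small $p$ Cases}\label{small}

Lemma \ref{lines} can fail for $q<2$, so part (b) needs a different argument. We keep the notation of Section \ref{large}, and put $\theta=q-1=s/d$. The hypotheses of (b) are
$$
0<\theta\le1,\qquad s>2,\qquad Z(s/2)\le\theta/2.
$$
The first step, a Tomas--Stein argument, shows that any competitor is concentrated at one point.

\begin{lemma}\label{TS}
If $\|\varphi\|=1$, then $F(\varphi)\le\|E\varphi\|_\infty^{2\theta}+Z(s/2)$.
\end{lemma}

\begin{proof}
Let $u_t=E\varphi(\cdot,t)$ and $F_t=\|u_t\|_p^p$. Define $g_t\in\mathcal H$ by $Eg_t(\cdot,t)=|u_t|^{2\theta}u_t$. Then
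$$
\langle g_t,\varphi\rangle=F_t,\qquad\|g_t\|^2\le\|E\varphi\|_\infty^{2\theta}F_t.
$$
The map $Eg(\cdot,t')\mapsto Eg(\cdot,t)$ is unitary. By (\ref{gauss}), its kernel is bounded by $|t-t'|^{-d/2}$. With $1/r=(1+\theta)/2$, interpolation shows that its norm from $L^r$ to $L^{r'}$ is at most $|t-t'|^{-s/2}$. By H\"older's inequality,
$$
\big\||u_t|^{1+2\theta}\big\|_r\le\big\||u_t|^{1+\theta}\big\|_2\big\||u_t|^\theta\big\|_{2/\theta}=F_t^{1/2}.
$$
So $|\langle g_t,g_{t'}\rangle|\le|t-t'|^{-s/2}(F_tF_{t'})^{1/2}$. For sums over any finite set of times, we conclude that
$$
\Big(\sum_tF_t\Big)^2\le\Big\|\sum_tg_t\Big\|^2\le\big(\|E\varphi\|_\infty^{2\theta}+Z(s/2)\big)\sum_tF_t.\qedhere
$$
\end{proof}

\begin{lemma}\label{taylor}
For $a,b\in\mathbb C$,
$$
|a+b|^p\le|a|^p+p|a|^{2\theta}\operatorname{Re}(\bar ab)+6\cdot3^\theta|a|^{2\theta}|b|^2+(3/2)^\theta|b|^p.
$$
\end{lemma}

\begin{proof}
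For $\tau\ge0$, the second derivative of $\tau\mapsto|a+\tau b|^p$ is at most $p(p-1)(|a|+\tau|b|)^{2\theta}|b|^2$. Moreover,
$$
(|a|+\tau|b|)^{2\theta}\le\big(3|a|^2+\tfrac32\tau^2|b|^2\big)^\theta\le3^\theta|a|^{2\theta}+(3/2)^\theta(\tau|b|)^{2\theta}.
$$
Use Taylor's formula with integral remainder, and $p(p-1)/2\le6$.
\end{proof}

We turn to the proof of Theorem \ref{thm3}(b). By Lemma \ref{TS}, $\Lambda=\sup_{\|\varphi\|=1}F(\varphi)$ is finite. Suppose that $\Lambda>\Lambda_0$, and take any $\varphi$ with $\|\varphi\|=1$ and $F(\varphi)>\Lambda_0$. Lemma \ref{TS} gives
$$
\|E\varphi\|_\infty^{2\theta}>1-\theta/2\ge2^{-\theta}.
$$
Multiplying $\varphi$ by $e(x_0\cdot n+t_0Q(n))$ translates $E\varphi$. After doing this and adjusting a phase, we may assume that
$$
\varphi=\sqrt{1-\e}+g,\qquad\E g=0,\qquad\|g\|^2=\e<1/2.
$$

Apply Lemma \ref{taylor} with $a=\sqrt{1-\e}\,E1$ and $b=Eg$, and sum over $x$ and then over $t$. By (\ref{gauss}), the linear term at time $t$ is a multiple of $\langle g,1\rangle=0$. The quadratic term vanishes at $t=0$, because $E1(\cdot,0)$ is supported at the origin and $Eg(0,0)=0$. Since $(3(1-\e))^\theta\le3(1-\e)$, we obtain
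\begin{equation}\label{pert}
F(\varphi)\le\Lambda_0(1-\e)^q+18Z(s)\,\e(1-\e)+\kappa\Lambda,\qquad\kappa=\e(3\e/2)^\theta\le\tfrac12.
\end{equation}

With $y=\ell^{s/2}>\ell$, we have
$$
\frac{Z(s)}{Z(s/2)}=\frac{y-\ell}{y^2-\ell}\le\frac16,
$$
because $y^2-6y+5\ell\ge5\ell-9>0$. Hence $18Z(s)\le3\theta/2$. On the other hand, the inequality $1-x^\theta\ge\theta(1-x)$ gives
\begin{align*}
1-(1-\e)^q-\kappa&=(1-\e)\big(1-(1-\e)^\theta\big)+\e\big(1-(3\e/2)^\theta\big)\\
&\ge\theta\e(1-\e)+\theta\e(1-3\e/2)\ge\tfrac32\theta\e(1-\e).
\end{align*}
As $\Lambda_0\ge1$, (\ref{pert}) yields
$$
F(\varphi)-\Lambda_0\le\kappa(\Lambda-\Lambda_0)\le\tfrac12(\Lambda-\Lambda_0).
$$
Taking the supremum over $\varphi$ gives a contradiction. This completes the proof of Theorem \ref{thm3}.

\medskip

Next we deduce Theorem \ref{thm1}. If $p\ge4$, Theorem \ref{thm3}(a) applies to every prime. If $p<4$, the hypotheses force $d\ge5$ and $2^s\ge d^2$. Then $s\ge4$, and
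$$
2^{s/2}\ge d\ge2+2d/s.
$$
This is condition (b) for $\ell=2$. By convexity, $(\ell^{s/2}-\ell)/(\ell-1)$ increases with $\ell$, so (b) holds for every prime. In both cases
$$
\fS=2\prod_\ell\frac{1-\ell^{-s}}{1-\ell^{1-s}}=\frac{2\zeta(s-1)}{\zeta(s)},
$$
and Theorem \ref{thm2} gives Theorem \ref{thm1}.

\medskip

Finally we prove Corollary \ref{cor}. Let $p_0=\frac{2(d+2)}d$. The trivial $L^\infty$ bound gives $\fJ_{p,d}\le(\int w)^{(p-p_0)/2}\fJ_{p_0,d}$. Together with Fatou's lemma, this shows that $\fJ_{p,d}\to\fJ_{p_0,d}$ as $p\downarrow p_0$.

The unweighted inequality at $p_0$ is dilation invariant. Also $w\le1$, and $w(\xi)\to1$ as $\xi\to0$. So $\fJ_{p_0,d}$ equals the sharp unweighted constant. In our normalization, that constant is $\pi/\sqrt3$ for $d=1$ and $\pi/2$ for $d=2$, by \cite{F}. Since $(s-2)\cdot2\zeta(s-1)/\zeta(s)\to12/\pi^2$ as $s\downarrow2$, the corollary follows from Theorem \ref{thm1}.

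\end{document}
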